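\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\iq}{iq}

\title{Isoperimetric minimizers among polytopes with few vertices}
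\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among convex bodies of a given volume, the ball has the least surface area. If only polytopes in $\rr^d$ with at most $d+k$ vertices are allowed, the minimizer is rarely known: in dimensions $d\geq4$, it had been determined only for $k=1$ and $k=2$. Here we solve this problem for \emph{every} $k$, in all sufficiently large dimensions. If $d\geq Ck^4\log(2k)$, where $C$ is an absolute constant, then the minimizer is \emph{unique} up to similarity. It is the convex hull of $k$ concentric, mutually orthogonal regular simplices, whose dimensions differ by at most one and whose circumradii are the square roots of their dimensions. The same polytope has the least volume and the least surface area among polytopes with at most $d+k$ vertices that contain a given ball. We also show that its isoperimetric quotient is optimal up to a factor $1+o(1)$ whenever $k=o(d)$.
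\end{abstract}

\section{Introduction}
\label{sec:intro}

A classical problem of discrete geometry asks for the convex polytope of least surface area, when the volume and the number of vertices are prescribed. In the plane, the answer is the regular polygon. In higher dimensions, there are many combinatorial types to compare, and Steiner symmetrization usually creates new vertices. If one prescribes the number of facets instead, Lindel\"of's theorem says that a minimizer is circumscribed about a ball. That reduction is not available here, because moving the facets changes the number of vertices. See \cite{BBN,BK} for the history of both problems.

As a result, few exact solutions are known. Among simplices, the regular one is optimal~\cite{Hadwiger}. B\"or\"oczky and B\"or\"oczky Jr.\ solved the problem for $d+2$ vertices in $\rr^d$ in 1996~\cite{BB}. In $\rr^3$, B\"or\"oczky and Kov\'acs proved that the regular octahedron is optimal for six vertices~\cite{BK}, and Akiyama proposed candidates for up to twelve vertices~\cite{Akiyama}. To our knowledge, no minimizer with $d+3$ or more vertices has been identified for any $d\geq 4$. Ball, B\"or\"oczky and Naor~\cite{BBN} asked for the order of magnitude of the minimum when the number of vertices lies between $d+1$ and $2d$.

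There is a natural candidate with $d+k$ vertices, for $1\leq k\leq d$. Write $\rr^d$ as an orthogonal sum of $k$ subspaces whose dimensions $d_1,\dots,d_k$ differ by at most one. In the $j$th subspace, place a regular simplex with center $0$ and circumradius $\sqrt{d_j}$. Let $Q_{d,k}$ be the convex hull of these simplices. For example, $Q_{d,1}$ is a regular simplex, $Q_{3,2}$ is a triangular bipyramid, and $Q_{d,d}$ is a regular cross-polytope. Similar configurations, with equal circumradii, occur in the study of sphere coverings~\cite{BW,Ivanov} and of inscribed polytopes of largest volume~\cite{HL}.

Is $Q_{d,k}$ the minimizer? \emph{We prove that it is, and that it is the only one up to similarity, whenever $d\geq Ck^4\log(2k)$ (see Theorem~\ref{thm:main}).} Thus for each $k$, the problem is settled in all but finitely many dimensions. No symmetry or combinatorial type is assumed. The main work is to show that a polytope that competes with $Q_{d,k}$ is forced to have the combinatorial type of a free sum of $k$ simplices.

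Several ingredients of the proof have earlier sources. Bounding surface area by the divergence theorem and the arithmetic--geometric mean inequality is the method of Gromov's proof of the isoperimetric inequality~\cite{MS}. We regard a polytope as a projection of a regular simplex in order to control its facets. This was done for the isotropic constant by Alonso-Guti\'errez, Bastero, Bernu\'es and Wolff~\cite{ABBW}, following work of Klartag and Kozma~\cite{KK}. The weights that we put on the facets are the Wachspress coordinates of the origin in the polar polytope, and the relation between neighboring weights is the symmetry of Izmestiev's matrix~\cite{Izmestiev,Winter}. We prove the facts that we need about these objects directly.

In Section~\ref{sec:background}, we define free sums and slack vectors, and state two classical theorems of convexity. We solve the problem among combinatorial free sums in Section~\ref{sec:sums}, and give a lower bound for arbitrary polytopes in Section~\ref{sec:lower}. Section~\ref{sec:structure} determines the combinatorial structure of near-minimizers, and the main theorem is deduced in Section~\ref{sec:thm}.

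\section{Background}
\label{sec:background}

Throughout, $d\geq2$ and $1\leq k\leq d$, and we write
\[
 n=d+k,\qquad r=\frac nk\geq2,\qquad \rho=\sqrt{\frac dr}.
\]
Since $\rho^2=k(1-1/r)$, we have $k/2\leq\rho^2\leq k$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|\cdot\|$ denotes the operator norm. The standard basis vectors are $\delta_i$, the all-ones vector is $\one$, and the indicator vector of a set $J$ is $\one_J$. We write $a\lesssim b$ if $a\leq cb$ for an absolute constant $c$. All polytopes $Q\subset\rr^d$ are convex and have non-empty interior.

\begin{defn}
Let $Q$ have volume $V$ and surface area $S$. Its \df{isoperimetric quotient} is $\iq(Q)=S/V^{(d-1)/d}$. We mostly use the equivalent similarity invariant
\[
 \Phi(Q)=\frac{d!}{d^{3d/2}}\iq(Q)^d=d!\,V\left(\frac{S}{d^{3/2}V}\right)^d .
\]
\end{defn}

Given a partition of $\{1,\dots,n\}$ into $k$ blocks, a \df{transversal} is a set containing exactly one index from each block.

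\begin{defn}
\label{def:sum}
A polytope $Q=\conv\{x_1,\dots,x_n\}$ is a \df{combinatorial free sum} of type $(n_1,\dots,n_k)$ if the indices can be partitioned into blocks of sizes $n_1,\dots,n_k\geq2$ with the following property. For every transversal $J$, the $d$ points $x_i$ with $i\notin J$ are the vertices of a facet of $Q$, and this facet contains no $x_j$ with $j\in J$.
\end{defn}

Such a polytope has no further facets. Indeed, each ridge of a listed facet lies in a second listed facet, obtained by changing one element of $J$, and the adjacency graph of the facets of a polytope is connected.

\begin{ex}
\label{ex:model}
Fix blocks of sizes $n_1,\dots,n_k\geq2$ with sum $n$. Take $k$ mutually orthogonal regular simplices centered at the origin, the $j$th having dimension $n_j-1$ and circumradius $\sqrt{n_j-1}$. Let $p_1,\dots,p_n$ be their vertices, and let $Q(n_1,\dots,n_k)$ be the convex hull. For $i\neq i'$, the product $\ip{p_i}{p_{i'}}$ is $-1$ within a block and $0$ between blocks.

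For a transversal $J$, the vector $v_J=-\sum_{j\in J}p_j$ has length $\sqrt d$. It satisfies $\ip{p_i}{v_J}=1$ for $i\notin J$ and $\ip{p_j}{v_J}<0$ for $j\in J$. Hence $Q(n_1,\dots,n_k)$ is a combinatorial free sum whose facet hyperplanes all have distance $1/\sqrt d$ from the origin, so $S=d^{3/2}V$. The $j$th simplex has volume $n_j^{n_j/2}/(n_j-1)!$. Each of the $\prod_j n_j$ cones from the origin over a facet therefore has volume $\frac1{d!}\prod_j n_j^{n_j/2-1}$, and
\[
 \Phi\big(Q(n_1,\dots,n_k)\big)=\prod_{j=1}^k n_j^{n_j/2}.
\]
Because $t\log t$ is strictly convex, this product is smallest exactly when the $n_j$ differ by at most one. That choice gives $Q_{d,k}$. For it, the inequality $\log t\leq t-1$ yields
\begin{equation}
\label{eq:model}
 \log\Phi(Q_{d,k})-\frac n2\log r\leq\frac1{2r}\sum_j(n_j-r)^2\leq\frac{k}{8r}.
\end{equation}
\end{ex}

The boundary of any polytope $Q$ can be triangulated without new vertices. Fix such a triangulation, and let $\FF$ be its set of $(d-1)$-simplices, which we call \df{cells}. A cell $F$ has area $a_F$, outer unit normal $\nu_F$ and centroid $c_F$. The divergence theorem, applied to constant and linear vector fields, gives
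\begin{equation}
\label{eq:div}
 \sum_{F\in\FF}a_F\nu_F=0,\qquad \sum_{F\in\FF}a_F\,\nu_Fc_F^\top=V\,\Id .
\end{equation}
We will also need the following two theorems.

\begin{thm}[Petty \cite{Petty}; see also \cite{GP}]
\label{thm:petty}
Among the images of a polytope under linear maps of determinant one, there is one of least surface area. This image satisfies
\begin{equation}
\label{eq:petty}
 \sum_{F\in\FF}a_F\,\nu_F\nu_F^\top=\frac Sd\,\Id .
\end{equation}
\end{thm}

\begin{thm}[Rogers and Shephard \cite{RS}]
\label{thm:RS}
Let $K\subset\rr^d$ be a convex body, let $E$ be an affine subspace of dimension $m$, and let $K'$ be the orthogonal projection of $K$ along the directions of $E$. Then
\[
 d!\vol_d(K)\geq m!\vol_m(K\cap E)\cdot(d-m)!\vol_{d-m}(K').
\]
\end{thm}

\begin{cor}
\label{cor:RS}
Suppose that $Q$ contains simplices whose dimensions add up to $d$. In each simplex, take the edge vectors leaving one vertex, and list all of them as $f_1,\dots,f_d$. Then $d!\,V\geq|\det(f_1,\dots,f_d)|$.
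\end{cor}

\begin{proof}
We may assume that the determinant is not zero. Apply Theorem~\ref{thm:RS} to the affine hull of the first simplex, and use induction for the projections of the remaining ones.
\end{proof}

Now let $Q$ have at most $n$ vertices. Write $Q=\conv\{x_1,\dots,x_n\}$, adding points of $Q$ to the list of vertices if necessary. Translate so that $\sum_ix_i=0$; the origin is then an interior point. Let $U$ be the $n\times d$ matrix with rows $x_i^\top$, and let $L\subset\rr^n$ be its column space. Then $\dim L=d$ and $L\perp\one$.

For a cell $F$, let $I(F)$ be the set of indices of its $d$ vertices, and let $J(F)$ be the set of the other $k$ indices. (If a vertex is listed more than once, we always use its first index.) Let $h_F>0$ be the distance from the origin to the hyperplane of $F$.

\begin{defn}
The \df{slack vector} and the \df{weight} of a cell $F$ are
\[
 s(F)=\one-\frac{U\nu_F}{h_F}\in\rr^n,\qquad \alpha_F=\frac{a_Fh_F}{dV}.
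\]
\end{defn}

The slack vector is non-negative, vanishes on $I(F)$, and has coordinate sum $n$. The weights are positive and add up to one, and $\EE$ denotes the average over cells with these weights. By \eqref{eq:div}, we have $\EE\,s=\one$.

For $i\in I(F)$, the ridge of $F$ opposite to $x_i$ lies in exactly one other cell $F^i$. Its new vertex has an index $j=j(F,i)\in J(F)$. The map $(F,i)\mapsto(F^i,j)$ is an involution, so for every function $f$ on $\FF$,
\begin{equation}
\label{eq:count}
 \sum_{F\in\FF}\ \sum_{i\in I(F)}\alpha_{F^i}f(F^i)=d\,\EE f .
\end{equation}
Moreover,
\begin{equation}
\label{eq:balance}
 \alpha_F\,s_j(F)=\alpha_{F^i}\,s_i(F^i),
\end{equation}
because both sides equal $\vol_d(\conv(F\cup F^i))/V$.

Finally, each cell $F$ gives coordinates for a Gale transform of the points~\cite{Ziegler}. Write $I=I(F)$ and $J=J(F)$. The vectors $x_i$ with $i\in I$ form a basis of $\rr^d$. Define $b_i\in\rr^J$ for $i\in I$ by
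\[
 x_j=-\sum_{i\in I}(b_i)_j\,x_i\qquad(j\in J),
\]
and put $b_j=\delta_j$ for $j\in J$. We call $b_1,\dots,b_n$ the \df{Gale vectors at $F$}. By construction, $L=\{q\in\rr^n:\sum_iq_ib_i=0\}$. Every slack vector lies in $\one+L$, and therefore
\begin{equation}
\label{eq:gale}
 \sum_{i=1}^ns_i(F')\,b_i=\sum_{i=1}^nb_i=s(F)|_J\qquad\text{for all }F'\in\FF .
\end{equation}

\section{On polytopes of least surface area with $d+k$ vertices}

We first show that $Q_{d,k}$ is the unique minimizer among combinatorial free sums. It then remains to rule out all other combinatorial types. For this we write $\log\Phi(Q)$ as a main term, plus a non-negative defect, plus a volume term that may be negative. For a near-minimizer in high dimension, we will see that the volume term can cancel at most half of the defect. The defect must then be very small, and this determines the facets.

\subsection{Minimizers among combinatorial free sums}
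\label{sec:sums}

The next proposition needs no assumption on the size of $k$. For the octahedron, it is classical~\cite{Hadwiger}.

\begin{prop}
\label{prop:sums}
If $Q$ is a combinatorial free sum of type $(n_1,\dots,n_k)$, then $\Phi(Q)\geq\prod_jn_j^{n_j/2}$. Equality holds if and only if $Q$ is similar to $Q(n_1,\dots,n_k)$.
\end{prop}

\begin{proof}
Let $o_j$ be the centroid of the points in the $j$th block, and write $x_i=o_j+x_i'$ for $i$ in that block. The facet belonging to a transversal $J$ has centroid
\[
 c_J=c_0-\frac1d\sum_{i\in J}x_i',
\]
where $c_0$ does not depend on $J$. By \eqref{eq:div}, we have $\sum_Ja_J\nu_J(c_J-c_0)^\top=V\,\Id$, so the vectors $x_i'$ span $\rr^d$. Their linear relations thus form a space of dimension $k$, which is generated by the vanishing of the $k$ block sums. The vectors $p_i$ of Example~\ref{ex:model} have the same relations. Hence there is an invertible linear map $X$ with $Xx_i'=p_i$ for all $i$. After applying an orthogonal map to the $p_i$, we may assume that $X$ is symmetric and positive definite.

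The vector $X(c_J-c_0)=v_J/d$ has length $1/\sqrt d$. Therefore
\begin{equation}
\label{eq:sums}
 dV(\det X)^{1/d}\leq V\tr X=\sum_Ja_J\ip{\nu_J}{X(c_J-c_0)}\leq\frac S{\sqrt d},
\end{equation}
and so $\Phi(Q)\geq d!\,V\det X$. The polytope $XQ$ contains a translate of each of the $k$ regular simplices of Example~\ref{ex:model}. By Corollary~\ref{cor:RS}, we get $d!\,V\det X\geq\prod_jn_j^{n_j/2}$.

Suppose that equality holds. By \eqref{eq:sums}, the map $X$ is scalar and $\nu_J=v_J/\sqrt d$ for every $J$. Rescale $Q$ so that $X=\Id$. If $i\notin J$ lies in the $j$th block, then $\ip{x_i}{v_J}=\ip{o_j}{v_J}+1$. This number is the same for all vertices of the facet, so $\ip{o_j}{v_J}$ does not depend on $j$. The vectors $v_J$ span $\rr^d$, so all $o_j$ coincide, and $Q$ is a translate of $Q(n_1,\dots,n_k)$. The converse was shown in Example~\ref{ex:model}.
\end{proof}

\subsection{A lower bound for arbitrary polytopes}
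\label{sec:lower}

Let $Q$ have at most $n$ vertices, with $U$ and $L$ as in Section~\ref{sec:background}. Put $A=(U^\top U)^{-1/2}$, and rescale $Q$ so that $\tr A=d$. The columns of $W=UA$ form an orthonormal basis of $L$. The matrix $B=WAW^\top$ acts on $L$ with the same eigenvalues $\mu_1,\dots,\mu_d>0$ as $A$. Let
\[
 \beta=-\log\det A=\sum_{l=1}^d(\mu_l-1-\log\mu_l)\geq0 .
\]

To a cell $F$ with $J=J(F)$, we attach four vectors in $\rr^n$:
\[
 y=\frac{\one}r-\one_J,\qquad
 \eps=\one_J-\frac{s(F)}r,\qquad
 z=y+\eps=\frac{U\nu_F}{rh_F},\qquad
 w=Bz=\frac{W\nu_F}{rh_F}.
\]
The vector $\eps$ measures how far the $k$ omitted points are from being equidistant from the hyperplane of $F$. It is supported on $J$ and has coordinate sum zero, while $y$ is constant on $J$. Hence
\[
 |y|=\rho,\qquad \eps\perp y,\qquad |z|^2=\rho^2+|\eps|^2 .
\]
We also write
\[
 u=\frac w{|w|}=W\nu_F,\qquad \lambda=\frac{|w|}\rho,\qquad g=\rho u-y,\qquad
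 \Lambda=\EE\lambda=\frac{\rho S}{d^2V}.
\]

\begin{defn}
The \df{defect} and the \df{normalized volume} of the configuration $x_1,\dots,x_n$ are
\[
 \Delta=\beta+d\log\Lambda,\qquad D=\frac{d!\,V}{\sqrt{\det U^\top U}} .
\]
\end{defn}

\begin{lem}
\label{lem:identity}
We have
\begin{equation}
\label{eq:identity}
 \log\Phi(Q)=\frac n2\log r+\Delta+\log\frac D{r^{k/2}} .
\end{equation}
Furthermore:
\begin{enumerate}[label={(\roman*)}]
\item $\EE[\lambda|g|^2]=2\rho^2(\Lambda-1)$. In particular, $\Lambda\geq1$ and $\Delta\geq\beta\geq0$.
\item $D\geq\binom nk^{-1/2}\geq(er)^{-k/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $d!\,V=De^\beta$ and $S/(d^{3/2}V)=\sqrt r\,\Lambda$, we obtain \eqref{eq:identity}.

The centroid of $F$ is $c_F=U^\top y/d$, so $W^\top y=dAc_F$. By \eqref{eq:div},
\[
 \EE\ip wy=\frac1{rV}\sum_Fa_F\ip{\nu_F}{Ac_F}=\frac{\tr A}r=\rho^2 .
\]
Part (i) follows because $\lambda|g|^2=2\rho^2\lambda-2\ip wy$.

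Any $d$ of the points $x_i$, together with the origin, span a simplex contained in $Q$. Thus every $d\times d$ minor of $U$ has absolute value at most $d!\,V$. The Cauchy--Binet formula now gives (ii).
\end{proof}

This is already enough to answer the question from \cite{BBN} mentioned in the introduction.

\begin{cor}
\label{cor:order}
For $1\leq k\leq d$, the infimum of $\iq(Q)$ over polytopes with at most $d+k$ vertices lies between two positive absolute multiples of $d/\sqrt k$. As $d/k\to\infty$, both this infimum and $\iq(Q_{d,k})$ equal $(e+o(1))\,d/\sqrt k$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:identity} and \eqref{eq:model},
\[
 \sqrt r\,(er)^{-k/(2d)}\leq\inf_Q\Phi(Q)^{1/d}\leq\Phi(Q_{d,k})^{1/d}\leq\sqrt r\,(er)^{k/(2d)} .
\]
As $k/d=1/(r-1)$, the factor $(er)^{k/(2d)}$ is bounded for $r\geq2$ and tends to $1$ as $r\to\infty$. It remains to apply Stirling's formula.
\end{proof}

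\begin{ex}
If $k$ divides $d$, then $Q_{d,k}$ has $\Delta=0$ and $D=r^{k/2}$. However, $D$ can be much smaller than $r^{k/2}$. A simplex with $k-1$ additional points at its centroid has $D=\sqrt{d+1}$. An exact result therefore cannot be obtained by estimating the last two terms of \eqref{eq:identity} separately.
\end{ex}

\subsection{Combinatorial structure of near-minimizers}
\label{sec:structure}

We keep the notation of Section~\ref{sec:lower}. In this subsection, we assume that $Q$ satisfies \eqref{eq:petty} and that
\begin{equation}
\label{eq:assume}
 k^3(1+\log r)\leq\kappa r,\qquad \log\Phi(Q)\leq\frac n2\log r+\frac\kappa{k^2}.
\end{equation}
Here $\kappa\in(0,1/2]$ is a sufficiently small absolute constant. The constants implied by $\lesssim$ do not depend on $\kappa$. Lemma~\ref{lem:identity} gives a first bound on the defect:
\begin{equation}
\label{eq:first}
 \Delta\leq k(1+\log r)\leq\frac{\kappa r}{k^2}.
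\end{equation}
In particular, $\Delta\leq d$. Hence $\Lambda\leq e$ and $\Lambda-1\leq2\Delta/d$.

Call a cell \df{good} if $|\eps|\leq1/4$, and \df{bad} otherwise. We begin by showing that bad cells have little weight.

\begin{lem}
\label{lem:good}
We have
\[
 \EE\min\{1,|\eps|^2\}\lesssim\frac\Delta r
 \qquad\text{and}\qquad
 \EE\big[|\eps|\,1_{\mathrm{bad}}\big]\lesssim\frac{\sqrt k\,\Delta}r .
\]
\end{lem}

\begin{proof}
Let $T$ be the operator equal to $(B-\Id)(B+\Id)^{-1}$ on $L$ and to zero on $L^\perp$. Let $P$ be the orthogonal projection onto the span of the eigenvectors of $B|_L$ with eigenvalue less than $1/2$. Then $\|T\|\leq1$. Since $\min\{1,(\mu-1)^2\}\lesssim\mu-1-\log\mu$ for all $\mu>0$, we have
\[
 |T|^2\lesssim\beta,\qquad \rank P\lesssim\beta .
\]
Put $\tau_i=|T\delta_i|^2\leq1$, and define for each cell
\[
 \xi=|g|^2+\rho^2|Tu|^2+\sum_{j\in J}\tau_j,\qquad
 \omega=\lambda\xi+\frac{|Pz|^2}{\rho^2}.
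\]

We claim that $\EE\,\omega\lesssim\Delta/r$. First, $\EE[\lambda|g|^2]\leq4\Delta/r$ by Lemma~\ref{lem:identity}(i). Next, $\alpha_F\lambda=\Lambda a_F/S$, so \eqref{eq:petty} gives
\[
 \rho^2\,\EE[\lambda uu^\top]=\frac\Lambda r\,WW^\top .
\]
The matrix $WW^\top$ is the orthogonal projection onto $L$. Thus $\rho^2\EE[\lambda|Tu|^2]\lesssim\beta/r$, and $\rho^2\EE[\lambda u_i^2]\lesssim1/r$ for every $i$. Because $|y_j|\geq1/2$ on $J$ and $y=\rho u-g$,
\[
 \sum_{j\in J}\tau_j\leq4\sum_{i=1}^n\tau_iy_i^2\leq8\rho^2\sum_{i=1}^n\tau_iu_i^2+8|g|^2 .
\]
Together with $\sum_i\tau_i=|T|^2$, these estimates give $\EE[\lambda\xi]\lesssim\Delta/r$. Finally, $P\one=0$, so $Pz=-Ps/r$. By the triangle and Cauchy--Schwarz inequalities,
\[
 |Ps|^2\leq\Big(\sum_is_i|P\delta_i|\Big)^2\leq n\sum_is_i|P\delta_i|^2 .
\]
As $\EE\,s=\one$, we get $\EE|Pz|^2\leq(k/r)\rank P$. This proves the claim, since $\rho^2\geq k/2$.

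It now suffices to show that every cell satisfies $\min\{1,|\eps|^2\}\lesssim\omega$, and that every bad cell satisfies $|\eps|\lesssim\rho\,\omega$. Recall that $|z|\geq\max\{\rho,|\eps|\}$. If $|Pz|\geq|z|/2$, then $\omega\geq|z|^2/(4\rho^2)$, and both bounds follow.

Suppose instead that $|Pz|<|z|/2$. Then $|w|\geq|z-Pz|/2\geq|z|/4$, so
\[
 \lambda\geq\tfrac14,\qquad |\eps|\leq4\rho\lambda .
\]
If $\xi>1/64$, both bounds follow again. So assume that $\xi\leq1/64$. Since $w=Bz$ with $z\in L$, we have $w-z=T(w+z)$. Substituting $w=\lambda\rho u=\lambda(y+g)$ and $z=y+\eps$ gives
\[
 (\lambda-1)y-\eps=-\lambda g+(\lambda+1)\rho Tu-Tg+T\eps .
\]
Let $\ell$ be the norm of the left-hand side. As $\eps\perp y$, we have $\ell\geq\rho|\lambda-1|$ and $\ell\geq|\eps|$. As $\eps$ is supported on $J$, we also have $|T\eps|\leq\sqrt\xi\,|\eps|$. Using $\rho\geq1/\sqrt2$, we obtain
\[
 \ell\leq\sqrt\xi\,(2\lambda+2+|\eps|)\leq\sqrt\xi\,(4+4\ell)\leq4\sqrt\xi+\frac\ell2 .
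\]
Therefore $|\eps|^2\leq64\xi\lesssim\omega$. For a bad cell, this also gives $|\eps|\leq4|\eps|^2\lesssim\rho\,\omega$.
\end{proof}

For a good cell $F$, call an index $i\in I(F)$ \df{regular} if the neighboring cell $F^i$ is good, and \df{irregular} otherwise. Let $b_i$ be the Gale vectors at $F$. Let $R$ be the matrix with rows $b_i-\delta_{j(F,i)}$, for regular $i$, and put
\[
 \Gamma=\sum_{i\text{ irregular}}(1+|b_i|).
\]
The next lemma finds a cell at which the Gale vectors cluster around the $k$ standard basis vectors.

\begin{lem}
\label{lem:cell}
There is a good cell $F$ with
\begin{equation}
\label{eq:cell}
 |\eps|^2\lesssim\frac\Delta r,\qquad |R|^2\lesssim k\Delta,\qquad \Gamma\lesssim k^{3/2}\Delta .
\end{equation}
\end{lem}

\begin{proof}
Let $F$ be good, and let $J=J(F)$, $i\in I(F)$ and $j=j(F,i)$. Write $\eps$ and $\eps'$ for the vectors attached to $F$ and $F^i$, regarding $\eps$ as an element of $\rr^J$. The vector $\eps'$ is supported on $(J\setminus\{j\})\cup\{i\}$. Equations \eqref{eq:balance} and \eqref{eq:gale}, the latter with $F'=F^i$, become
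\begin{equation}
\label{eq:pivot}
 \alpha_F(1-\eps_j)=\alpha_{F^i}(1-\eps_i'),\qquad
 (1-\eps_i')\,b_i=\delta_j-\eps+\eps'|_J .
\end{equation}

If $i$ is regular, then \eqref{eq:pivot} gives $\alpha_F\leq\frac53\alpha_{F^i}$ and $|b_i-\delta_j|\leq\frac43(|\eps|+|\eps'|)$. Hence
\[
 \alpha_F|b_i-\delta_j|^2\lesssim\alpha_F|\eps|^2+\alpha_{F^i}|\eps'|^2 .
\]
If $i$ is irregular, then $|\eps'|>1/4$, and \eqref{eq:pivot} gives
\[
 \alpha_F(1+|b_i|)\leq\tfrac43\,\alpha_{F^i}\big(2+|\eps|+2|\eps'|\big)\lesssim\alpha_{F^i}|\eps'| .
\]
Sum over good $F$ and over $i$. By \eqref{eq:count}, Lemma~\ref{lem:good} and $d\leq kr$,
\[
 \EE\big[|R|^21_{\mathrm{good}}\big]\lesssim d\,\EE\big[|\eps|^21_{\mathrm{good}}\big]\lesssim k\Delta,\qquad
 \EE\big[\Gamma\,1_{\mathrm{good}}\big]\lesssim d\,\EE\big[|\eps|\,1_{\mathrm{bad}}\big]\lesssim k^{3/2}\Delta .
\]
By Lemma~\ref{lem:good} and \eqref{eq:first}, the good cells have total weight at least $1/2$ when $\kappa$ is small. Conditionally on the cell being good, each of $|\eps|^2$, $|R|^2$ and $\Gamma$ exceeds four times its mean with probability at most $1/4$. Some good cell therefore satisfies all three bounds.
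\end{proof}

Fix such a cell $F$, and write $I=I(F)$, $J=J(F)$ and $j(i)=j(F,i)$. For each $j\in J$, form the block consisting of $j$ and all regular $i$ with $j(i)=j$. Let $m_j$ be its size. We use these blocks to bound the volume term in \eqref{eq:identity}.

\begin{lem}
\label{lem:volume}
We have $r/2\leq m_j\leq2r$ for all $j\in J$, and
\[
 \log\frac D{r^{k/2}}\geq-\frac\Delta2 .
\]
\end{lem}

\begin{proof}
Let $m=(m_j)_{j\in J}$. By \eqref{eq:gale},
\[
 r(\one-\eps)=m+\sum_{i\text{ regular}}(b_i-\delta_{j(i)})+\sum_{i\text{ irregular}}b_i
\]
in $\rr^J$. Thus $|m-r\one|\leq r|\eps|+\sqrt d\,|R|+\Gamma$. By \eqref{eq:cell} and \eqref{eq:first},
\[
 \frac{|m-r\one|^2}{r^2}\lesssim\frac{k^2\Delta}r+\frac{k^3\Delta^2}{r^2}\lesssim\frac{k^2\Delta}r\leq\kappa .
\]
This proves the first assertion for small $\kappa$. The sum $\sum_j(r-m_j)$ is the number of irregular indices, which is at most $\Gamma$. Since $\log(1+t)\geq t-t^2$ for $t\geq-1/2$, we obtain
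\begin{equation}
\label{eq:sizes}
 \sum_{j\in J}\log\frac r{m_j}\leq\frac\Gamma r+\frac{|m-r\one|^2}{r^2}\lesssim\frac{k^2\Delta}r .
\end{equation}

Let $N$ be the $d\times k$ matrix with rows $b_i$, $i\in I$. Let $Z$ be the $d\times k$ matrix whose $i$th row is $\delta_{j(i)}$ for regular $i$, and zero for irregular $i$. Extend $R$ by zero rows to the same size. Put
\[
 H=\Id+Z^\top Z=\diag(m_j),\qquad M=\Id+N^\top Z=H+R^\top Z .
\]
If $U_I$ and $U_J$ consist of the rows of $U$ indexed by $I$ and $J$, then $U_J=-N^\top U_I$. Hence
\[
 \det U^\top U=(\det U_I)^2\det(\Id+N^\top N).
\]

Apply Corollary~\ref{cor:RS} to the simplices spanned by the blocks, together with the segments $[0,x_i]$ for irregular $i$. The edge vectors are $x_i-x_{j(i)}$ for regular $i$, and $x_i$ for irregular $i$. They are the rows of $(\Id+ZN^\top)U_I$, so $d!\,V\geq|\det M|\,|\det U_I|$. (If a simplex is degenerate, the right-hand side is zero.) Therefore
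\begin{equation}
\label{eq:D}
 D^2\geq\frac{(\det M)^2}{\det(\Id+N^\top N)} .
\end{equation}

We have $\|Z\|\leq\sqrt{2r}$ and $|R|^2\lesssim\kappa r$. For small $\kappa$, it follows that $\|R^\top Z\|\leq r/4$, so all singular values of $M$ are at least $r/4$. The matrix $G=MH^{-1}M^\top$ then satisfies $G\succeq(r/32)\,\Id$ in the positive semidefinite order. Expanding the product also shows that $G\succeq H+R^\top Z+Z^\top R$. Consequently,
\[
 \Id+N^\top N\preceq G+R^\top R+\sum_{i\text{ irregular}}b_ib_i^\top .
\]
Adding $vv^\top$ to a matrix that dominates $(r/32)\,\Id$ multiplies its determinant by at most $1+32|v|^2/r$. Apply this successively to the rows of $R$, using $\log(1+t)\leq t$, and to the irregular $b_i$, using $\log(1+t)\leq\sqrt t$. We get
\[
 \log\det(\Id+N^\top N)\leq\log\det G+\frac{32|R|^2}r+\frac{6\,\Gamma}{\sqrt r}.
\]
Since $\det G=(\det M)^2/\prod_jm_j$, combining this with \eqref{eq:cell}, \eqref{eq:sizes} and \eqref{eq:D} gives
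\[
 \log\frac{r^{k/2}}D\lesssim\left(\frac{k^2}r+\frac{k^{3/2}}{\sqrt r}\right)\Delta\lesssim\sqrt\kappa\,\Delta .
\]
The second assertion follows for small $\kappa$.
\end{proof}

We can now improve \eqref{eq:first} enough to identify every facet of $Q$.

\begin{prop}
\label{prop:structure}
There is an absolute constant $\kappa>0$ such that every polytope with at most $n$ vertices that satisfies \eqref{eq:petty} and \eqref{eq:assume} is a combinatorial free sum with $k$ blocks.
\end{prop}

\begin{proof}
By \eqref{eq:identity}, \eqref{eq:assume} and Lemma~\ref{lem:volume}, we have $\Delta\leq2\kappa/k^2$. Then \eqref{eq:cell} gives $\Gamma\lesssim\kappa$ and $|R|^2\lesssim\kappa/k$. For small $\kappa$, we conclude that
\[
 \Gamma<1,\qquad |R|\leq\frac1{4\sqrt k}.
\]
An irregular index would contribute at least $1$ to $\Gamma$, so there is none. The blocks thus partition $\{1,\dots,n\}$. Their sizes are at least $r/2$, which is at least $2$ for small $\kappa$.

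Let $J'$ be a transversal. Listed in the order of the blocks, the vectors $b_i$ with $i\in J'$ are the columns of a matrix $\Id+R'$ with $\|R'\|\leq|R|$. This matrix is invertible. Let $b=\sum_{i=1}^nb_i=s(F)|_J$. As $F$ is good, all coordinates of $b$ lie in $[3r/4,5r/4]$. Moreover,
\[
 \big|(\Id+R')^{-1}b-b\big|\leq\frac{|R|}{1-|R|}\,|b|\leq\frac{5r}{12}.
\]
So $(\Id+R')^{-1}b$ has positive coordinates. In other words, there is $q\in\rr^n$, positive on $J'$ and zero elsewhere, with $\sum_iq_ib_i=\sum_ib_i$. Then $\one-q\in L$, so $\one-q=Uv$ for some $v\in\rr^d$. This means that
\[
 \ip{x_i}v=1\quad(i\notin J'),\qquad \ip{x_i}v<1\quad(i\in J').
\]
Because $\Id+R'$ is invertible, no non-zero vector of $L$ is supported on $J'$. Hence the $d$ points $x_i$ with $i\notin J'$ are linearly independent. They are the vertices of a facet of $Q$ that contains none of the other points, as Definition~\ref{def:sum} requires.
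\end{proof}

\subsection{Proof of optimality and uniqueness of $Q_{d,k}$}
\label{sec:thm}

Combining the two propositions gives our main result.

\begin{thm}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\geq1$ and $d\geq Ck^4\log(2k)$, and let $n_1,\dots,n_k$ be integers with sum $d+k$ that differ by at most one. Then every convex polytope $Q\subset\rr^d$ with non-empty interior and at most $d+k$ vertices satisfies
\[
 \frac{S(Q)^d}{V(Q)^{d-1}}\geq\frac{d^{3d/2}}{d!}\prod_{j=1}^kn_j^{n_j/2}.
\]
Equality holds if and only if $Q$ is similar to $Q_{d,k}$.
\end{thm}

\begin{proof}
Let $\kappa$ be as in Proposition~\ref{prop:structure}. We have $r\geq Ck^3\log(2k)$, and $(1+\log t)/t$ decreases for $t\geq1$. Thus, for $C\geq3$,
\[
 \frac{k^3(1+\log r)}r\leq\frac{1+\log\big(Ck^3\log(2k)\big)}{C\log(2k)}\lesssim\frac{\log C}C .
\]
Choose $C$ so large that the first inequality in \eqref{eq:assume} holds.

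By Example~\ref{ex:model}, it suffices to show that any $Q$ with at most $n$ vertices and $\Phi(Q)\leq\Phi(Q_{d,k})$ is similar to $Q_{d,k}$. Let $Q'$ be the linear image of $Q$ given by Theorem~\ref{thm:petty}. It satisfies \eqref{eq:petty}, a condition that is unchanged by translating and rescaling. By \eqref{eq:model},
\[
 \log\Phi(Q')\leq\log\Phi(Q)\leq\frac n2\log r+\frac k{8r}\leq\frac n2\log r+\frac\kappa{k^2}.
\]
Proposition~\ref{prop:structure} shows that $Q'$ is a combinatorial free sum, of some type $(m_1,\dots,m_k)$ with $\sum_jm_j=n$. So is $Q$, since it is an invertible affine image of $Q'$. By Proposition~\ref{prop:sums} and Example~\ref{ex:model},
\[
 \Phi(Q)\geq\prod_jm_j^{m_j/2}\geq\Phi(Q_{d,k}).
\]
Both inequalities must be equalities. The second forces the $m_j$ to differ by at most one, and the first then forces $Q$ to be similar to $Q_{d,k}$.
\end{proof}

Since $Q_{d,k}$ is circumscribed about a ball, the theorem solves two more extremal problems.

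\begin{cor}
Let $d\geq Ck^4\log(2k)$. Among polytopes with at most $d+k$ vertices that contain the unit ball of $\rr^d$, the polytope $\sqrt d\,Q_{d,k}$ has the least volume and the least surface area. In both problems, it is the only minimizer up to congruence.
\end{cor}

\begin{proof}
If $Q$ contains the unit ball, then $dV=\sum_Fa_Fh_F\geq S$. Hence $V\geq\iq(Q)^d/d^d$ and $S\geq\iq(Q)^d/d^{d-1}$. Both are equalities for $\sqrt d\,Q_{d,k}$, all of whose facets touch the unit ball. By Theorem~\ref{thm:main}, this polytope is a minimizer, and any other minimizer is similar to it. Having the same volume or the same surface area, it is congruent to it.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have determined the polytope of least surface area, for given volume and at most $d+k$ vertices, when $d\geq Ck^4\log(2k)$. In high dimensions, this extends the solution for $d+2$ vertices in \cite{BB} to any fixed number of additional vertices. The proof also gives a gap between combinatorial types. By Theorem~\ref{thm:petty}, Proposition~\ref{prop:structure} and \eqref{eq:model}, every competitor in this range that is not a combinatorial free sum satisfies $\Phi(Q)\geq e^{\kappa/(2k^2)}\,\Phi(Q_{d,k})$.

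We have not computed $C$, and we do not obtain the exact minimizer in the remaining dimensions. There, Corollary~\ref{cor:order} shows only that $Q_{d,k}$ is optimal up to a bounded factor, which tends to one when $k=o(d)$. It is natural to ask whether $Q_{d,k}$ is optimal for all $k\leq d$; the case $k=d$ would be the optimality of the regular cross-polytope. Our argument relies on finding a cell all of whose neighbors are good, and a different idea seems to be needed when $k$ is comparable to $d$.

\end{document}
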